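\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\begin{proof}[\bf Proof]}{\end{proof}}
\newcommand{\pr}{{\bf P}}
\newcommand{\ex}{{\bf E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bx}{{\bf x}}
\newcommand{\la}{\lambda}
\newcommand{\tl}{{\tilde\lambda}}
\newcommand{\tn}{{\tilde\nu}}
\newcommand{\eps}{\epsilon}

\title{The distribution of the largest strong component\\ of a random digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the distribution of the largest strong component of the random digraph $\cD(n,p)$ from the critical window up to the threshold for strong connectivity. Its numbers of vertices and arcs satisfy a Gaussian local limit theorem throughout the supercritical phase. This follows from a uniform asymptotic formula for point probabilities, which holds until a second giant component is forced to appear. We also prove a large deviation principle for the sizes of all the strong components, and give a formula for the limit law of the largest one inside the critical window.
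\end{abstract}

\section{Introduction}\label{s:intro}

The strong components of a digraph are its maximal strongly connected subdigraphs, and the size of the largest one is the basic measure of how well the digraph is connected. Let $\cD(n,p)$ be the random digraph on $n$ labelled vertices in which each of the $n^2$ possible arcs is present independently with probability $p$. (Loops are allowed until Section~\ref{s:loopfree}.) We write $L$ and $A$ for the numbers of vertices and arcs in its largest strong component, with ties broken by least vertex label. Throughout, we put
\[
q=1-p=e^{-t},\qquad c=nt,
\]
so that $c=np+O(np^2)$. For $c>1$, let $\theta$ be the positive root of $1-\theta=e^{-c\theta}$, and let $\mu=c(1-\theta)<1$.

Karp~\cite{Karp} and {\L}uczak~\cite{Lu} showed that a giant strong component appears at $c=1$, and that it has about $\theta^2n$ vertices for fixed $c>1$. {\L}uczak and Seierstad~\cite{LS} extended this to $(c-1)^3n\to\infty$. For fixed $c>1$, Pittel and Poole~\cite{PP} proved that $(L,A)$ is asymptotically normal, by analysing a deletion process. As far as we know, no limit distribution has been found when $c\to1$ above the critical window, and no local limit theorem for any $c>1$. Our first result covers the whole supercritical phase.

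\begin{thm}\label{t:llt}
Suppose that $(c-1)^3n\to\infty$ and $ne^{-c}\to\infty$. Put $\chi=(1-\theta)(1+\mu)$ and
\[
\sigma_1^2=\frac{\theta^2\chi(2-\chi)}{(1-\mu)^2},\qquad
\sigma_2^2=\frac{c\theta^2(1-\mu)}{1+\mu},\qquad
\kappa=\frac{2c}{1+\mu}.
\]
For integers $k$ and $m$, define $x$ and $y$ by
\[
k=\theta^2n+x\sigma_1\sqrt n,\qquad m=c\theta^2n+\kappa(k-\theta^2n)+y\sigma_2\sqrt n .
\]
Then, uniformly for bounded $x$ and $y$,
\[
\pr(L=k)\sim\frac{e^{-x^2/2}}{\sigma_1\sqrt{2\pi n}},\qquad
\pr(L=k,\,A=m)\sim\frac{e^{-(x^2+y^2)/2}}{2\pi\sigma_1\sigma_2n}.
\]
\end{thm}

\paragraph{Note.}
Summation gives the joint central limit theorem. If $c=1+\eps$ with $\eps\to0$, the approximating normal law of $(L,A-L)$ has variances asymptotic to $40\eps n$ and $92\eps^3n$, and covariance asymptotic to $60\eps^2n$. The first hypothesis excludes the critical window and what lies below it. When the second fails, the digraph has a non-negligible probability of being strongly connected~\cite{Pal}.

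\medskip
Theorem~\ref{t:llt} is the central case of a formula which also holds far into the tails, on both sides of the phase transition. To state it, put
\[
\ell(v)=\log v-v,\qquad U(v)=v-v^2/2.
\]
For $a>0$ and $0<v\le1$, define $\la=\la(a)>0$, $\nu=\nu(a)$ and $u=u(a,v)\in(0,v)$ by
\begin{equation}\label{e:defs}
\la(1-e^{-\la})=a,\qquad \nu=\frac{\la}{e^\la-1},\qquad \ell(u)=\ell(v)-a.
\end{equation}
Let
\begin{align*}
\psi(a)&=2a\log(e^\la-1)-\la^2+a-a\log a-a^2/2,\\
g(a,v)&=\psi(a)+a\ell(v)+U(v)-U(u),
\end{align*}
with $\psi(0)=g(0,v)=0$. For a finite or summable sequence $\ba=(a_i)$ of nonnegative numbers, set
\[
H(\ba;v)=c\log c-c-c^2/2+U(v)-c\,\ell(v)+\sum_i g(a_i,v).
\]

\begin{thm}\label{t:formula}
Let $k<n$ and $a=kt$, and assume that $c\le1$ or $a>c-2+e^{1-c}$. Then the equation $2v-u(a,v)=c-a$ has a unique root $v\in(0,1)$. Uniformly for $c=O(\log n)$, $n-k\to\infty$, $k^3t\to\infty$ and $(1-v)^3/t\to\infty$,
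\begin{equation}\label{e:formula}
\pr(L=k)\sim\frac{1-u}{1-\nu e^{-\la}}
\left(\frac{c(1-\nu)^3}{2\pi k(1+\nu)(1-v)(2v-u-uv)}\right)^{1/2}e^{H(a;v)/t}.
\end{equation}
Moreover, conditional on $L=k$, with probability tending to $1$ every other strong component is a single vertex or a cycle.
\end{thm}

\paragraph{Note.}
For example, if $c=1$, $k/n^{1/3}\to\infty$ and $k=o(n^{1/2})$, then \eqref{e:formula} becomes
\begin{equation}\label{e:crittail}
\pr(L=k)\sim\frac{1}{\sqrt{54\pi}\,(kn)^{1/4}}\exp\left(-\Big(\frac{4\sqrt6}{9}-1\Big)\frac{k^{3/2}}{n^{1/2}}\right).
\end{equation}

For undirected graphs, the local limit theorem for the giant component is due to Stepanov~\cite{St}, and to Pittel and Wormald~\cite{PW} for the supercritical phase down to the critical window. The latter proof rests on the enumeration of connected graphs. The corresponding enumeration of strongly connected digraphs was achieved by P\'erez-Gim\'enez and Wormald~\cite{PGW} and, for a linear number of arcs, by Pittel~\cite{Pi}. We use the formula of~\cite{PGW}.

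Enumeration does not suffice by itself in the directed case. A connected subgraph is a component when no edge leaves it. A strongly connected subdigraph is a component when no \emph{path} leaves it and returns, and this event involves the whole digraph. We express its probability in terms of digraphs whose strong components are vertices and cycles. The generating function of these has log-concave coefficients, which lets us evaluate it from information about subcritical digraphs only.

The local limit theorem has a version for the uniformly random digraph $\cD(n,M)$ with $M$ arcs. For fixed $M/n$, the corresponding central limit theorem is again in~\cite{PP}.

\begin{thm}\label{t:nM}
Let $M=cn$, where $c$ is bounded and $(c-1)^3n\to\infty$, and recall the notation of Theorem~\ref{t:llt}. Define $\alpha_1,\alpha_2>0$ and $\Delta$ by
\[
\alpha_1^2=\frac{4\mu\theta^2}{(1+\mu)(2-\chi)},\qquad
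\alpha_2^2=\frac{\theta^2(1-\mu)}{1+\mu},\qquad
\Delta=1-\alpha_1^2-\alpha_2^2 .
\]
Then in $\cD(n,M)$, uniformly for bounded $x$ and $y$,
\[
\pr(L=k,\,A=m)\sim\frac{1}{2\pi\sigma_1\sigma_2n\sqrt\Delta}
\exp\left(-\frac{x^2+y^2}{2}-\frac{(\alpha_1x+\alpha_2y)^2}{2\Delta}\right).
\]
\end{thm}

For $a\le c-2+e^{1-c}$ we determine only the exponential order of the probabilities, but we do so for all components jointly. Let $L_1\ge L_2\ge\cdots$ be the sizes of the strong components of $\cD(n,p)$, followed by zeros. Let $\cX$ be the set of sequences $x_1\ge x_2\ge\cdots\ge0$ with sum at most $1$. It is compact in the supremum metric.

\begin{thm}\label{t:ldp}
For fixed $c>0$, the sequence $(L_i/n)_{i\ge1}$ satisfies a large deviation principle in $\cX$ with speed $n$ and rate function
\[
I(\bx)=-\frac1c\inf_{0<v\le1}H(c\bx;v).
\]
For $0<x<1$, every minimiser of $I$ subject to $x_1=x$ has the form $(x,\ldots,x,y,0,0,\ldots)$ with $0\le y<x$. It has at least $(c-1)/\rho$ positive entries, where $\rho>0$ is determined by $\rho-1+e^{-\rho}=cx$.
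\end{thm}

\noindent
Thus $L/n$ satisfies a large deviation principle whose rate is a minimum over one integer and one real parameter. If $c>1$ and $cx<c-2+e^{1-c}$, then $\rho<c-1$ and every minimiser has at least two giant components. So the boundary in Theorem~\ref{t:formula} marks a real change of behaviour. The undirected counterparts of Theorem~\ref{t:ldp} are due to O'Connell~\cite{OC} and to Andreis, K\"onig and Patterson~\cite{AKP}.

Finally we consider the critical window. Let $S(k,m)$ be the number of strongly connected digraphs with $k$ labelled vertices and $m$ arcs. For fixed $r\ge0$, the limit $W_r=\lim_{k\to\infty}S(k,k+r)/(k!\,k^{3r-1})$ exists, by the work of Wright~\cite{Wr}. We have $W_0=1$, and for $r\ge1$ the number $(3r-1)!\,W_r$ counts the strongly connected cubic multidigraphs on $2r$ vertices, each weighted by the reciprocal of its number of automorphisms. Put $W(y)=\sum_{r\ge0}W_ry^{3r}$, which is entire by Lemma~\ref{l:upper}.

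\begin{thm}\label{t:window}
Fix $x>0$ and a real $\beta$, and let $np=1+\beta n^{-1/3}$. Then $\pr(L\le xn^{1/3})\to F_x(\beta)$, where $F_x$ is the continuous function determined by
\[
\int_{-\infty}^{\infty}F_x(\beta)\,e^{\beta^3/6-s\beta}\,d\beta=\frac{xe^{\gamma}}{\Phi_x(s)}
\]
for all sufficiently large $s$. Here $\gamma$ is Euler's constant and
\[
\Phi_x(s)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}
\exp\left(\frac{\xi^3}{6}-s\xi+\int_0^x\frac{1-W(y)e^{-\xi y}}{y}\,dy\right)d\xi .
\]
\end{thm}

Goldschmidt and Stephenson~\cite{GS} constructed the scaling limit of the strong components in the window, and Coulson~\cite{Co} gave tail bounds for $L$ there. The new part of Theorem~\ref{t:window} is the formula.

Our generating functions are those of Robinson~\cite{Ro}. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner~\cite{DPRRW} used them to estimate the probability that $\cD(n,p)$ is acyclic, has only vertices and cycles as strong components, or has further components of prescribed fixed excess. They also gave exact expressions for digraphs with one exceptional component, and we use their Gaussian integral representation in Section~\ref{s:window}. The components in Theorems~\ref{t:llt}--\ref{t:ldp} have unbounded excess.

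\section{Basics and notation}\label{s:basics}

From now on, \emph{component} means strong component. A component is \emph{complex} if it has more arcs than vertices. A digraph is \emph{elementary} if it has no complex component, so that its components are single vertices and cycles (a loop being a cycle). We put $w=p/q=e^t-1$ and always assume that $t\to0$. The letter $C$ denotes constants. Uniform statements are proved along arbitrary sequences of parameters, so we may pass to subsequences when convenient.

The derivative of $U(v)$ with respect to $\ell(v)$ is $v$. Also $\psi'(a)=2\log(e^\la-1)-\log a-a=\la-\log\nu-a$, so $\psi$ is Lipschitz on bounded intervals. Together with \eqref{e:defs}, these facts give
\begin{equation}\label{e:gder}
\frac{\partial g}{\partial\ell(v)}=a+v-u,\qquad
\frac{\partial g}{\partial a}=\log\frac{u}{\nu e^{-\la}},\qquad
\nu e^{-\la}=u(a,\nu).
\end{equation}
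Since $\partial u/\partial v=u(1-v)/(v(1-u))<1$, the difference $v-u$ increases with $v$.

\subsection{Strongly connected digraphs}

Given $m>k$, define $\tl>0$ by $\tl/(1-e^{-\tl})=m/k$, and put $\tn=\tl/(e^\tl-1)$. Since $m/k=\tl+\tn$, Theorem~1.1 of~\cite{PGW} can be written as follows.

\begin{thm}[P\'erez-Gim\'enez and Wormald]\label{t:PGW}
Uniformly for $m-k\to\infty$ and $m=O(k\log k)$,
\[
S(k,m)\sim\frac{(m-1)!\,(e^\tl-1)^{2k}}{2\pi\tl^{2m}}\;e^{-\tl^2/2}\,\frac{1-\tn}{1-\tn e^{-\tl}} .
\]
\end{thm}

We also need bounds that hold for every $m$.

\begin{lem}\label{l:upper}
If $r=m-k\ge1$, then
\[
S(k,m)\le C(m-1)!\,(e^\tl-1)^{2k}\tl^{-2m}
\qquad\text{and}\qquad
S(k,m)\le\frac{3re^r}{r!}\,k!\,k^{3r-1}.
\]
\end{lem}

\begin{pf}
We count preheart configurations, as in~\cite[Section~5]{PGW}. Fix the in- and outdegrees $d_i^\pm\ge1$. Suppressing the vertices with $d_i^+=d_i^-=1$ leaves $m'\le3r$ arcs. The ends of these arcs can be paired, and the suppressed vertices reinserted, in $m'!\,m'(m'+1)\cdots(m-1)=m'(m-1)!$ ways. Each strongly connected digraph arises $\prod_id_i^+!\,d_i^-!$ times. Hence
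\[
S(k,m)\le3r(m-1)!\,\big([x^m](e^x-1)^k\big)^2 .
\]
The coefficient is at most $[x^r]e^{kx}=k^r/r!$. Also $(m-1)!\le k!\,k^{r-1}(r+1)^{r-1}$ and $(r+1)^{r-1}\le e^rr!$. This gives the second bound.

The coefficient also equals $(e^\tl-1)^k\tl^{-m}$ times a point probability for a sum of $k$ independent Poisson$(\tl)$ variables conditioned to be positive. This sum is log-concave. Its variance is $m(1-\tn)$, which is at least $r$ because $\tn\le(1-e^{-\tl})/\tl=k/m$. The point probabilities of a log-concave integer variable of variance $\sigma^2$ are at most $1/\sigma$ (see~\cite{BMM}), and the first bound follows.
\end{pf}

Define
\[
Y_{k,m}=S(k,m)\,w^mq^{k^2/2}/k!,\qquad Y_k=\sum_mY_{k,m}.
\]
Replacing a component by another strongly connected digraph on the same vertices does not change the partition into components. Therefore
\begin{equation}\label{e:cond}
\pr(A=m\mid L=k)=Y_{k,m}/Y_k .
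\end{equation}
Let $\varphi$ denote the standard normal density.

\begin{lem}\label{l:Y}
Suppose that $k^3t\to\infty$ and $a=kt=O(\log k)$. With $\la$ and $\nu$ as in \eqref{e:defs},
\[
Y_k\sim\frac{t^k}{1-\nu e^{-\la}}\left(\frac{(1-\nu)^3}{2\pi k(1+\nu)}\right)^{1/2}e^{\psi(a)/t}.
\]
Moreover, let $s^2=\la^2(1-\nu)/(t(1+\nu))$. If $m=\la^2/t+ys$ with $y$ bounded, then $Y_{k,m}/Y_k\sim\varphi(y)/s$.
\end{lem}

\begin{pf}
Put $b=mt$ and
\[
\psi(a,b)=b\log b-b+2a\log(e^\tl-1)-2b\log\tl+a-a\log a-a^2/2 .
\]
In the range of Theorem~\ref{t:PGW} we have $w^m\sim t^me^{b/2}$, so Stirling's formula gives
\begin{equation}\label{e:Ykm}
Y_{k,m}\sim\frac{t^{k+1}}{2\pi\sqrt{ab}}\;\frac{1-\tn}{1-\tn e^{-\tl}}\;e^{(b-\tl^2)/2}\,e^{\psi(a,b)/t}.
\end{equation}
The expression for $\psi(a,b)$ is stationary in $\tl$, and hence
\[
\frac{\partial\psi}{\partial b}=\log\frac b{\tl^2},\qquad
\frac{\partial^2\psi}{\partial b^2}=-\frac{1+\tn}{(1-\tn)b}<0 .
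\]
The maximum over $b$ is at $b=\la^2$, where $\tl=\la$ and $\psi(a,b)=\psi(a)$.

The excess $\la^2/t-k$ at the maximum has order $s^2$, and tends to infinity. (If $a\to0$ it is asymptotic to $\sqrt{k^3t}/2$.) Let $\omega\to\infty$ sufficiently slowly if $a$ is bounded, and let $\omega=\log^2k$ if $a\to\infty$. For $|y|\le\omega$, the excess $m-k$ is asymptotic to its central value. Hence so are $b$, $1-\tn$ and $1-\tn e^{-\tl}$. Also $b-\tl^2=O(\omega(1+a)\sqrt t)=o(1)$. Thus the terms with $|y|\le\omega$ are asymptotic to the central term times $e^{-(1+o(1))y^2/2}$, and their sum is asymptotic to the stated formula.

For every $m\ge k$, Lemma~\ref{l:upper}, the value $S(k,k)=(k-1)!$ and the inequality $w\le te^t$ give
\[
Y_{k,m}\le Ct^{k+1}a^{-1}e^{b}e^{\psi(a,b)/t}.
\]
For $|y|>\omega$, concavity gives $(\psi(a,b)-\psi(a))/t\le-\omega|y|/3$, while $b\le\la^2+o(|y|)$. If $a$ is bounded, such a term is therefore $O(e^{-\omega|y|/4})$ times the central term. If $a\to\infty$, the same holds with an extra factor $e^{O(\log^2k)}$. In both cases these terms have negligible sum.
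\end{pf}

\subsection{Generating functions}

Let $\cA$ be a family of strongly connected digraphs, closed under relabelling. Call a digraph \emph{admissible} if all its components lie in $\cA$. Let $e_j$ be the probability that $\cD(j,p)$ is admissible. Let $f_{k,j}$ be the probability that the last $j$ vertices of $\cD(k+j,p)$ induce an admissible digraph and are all reachable from the set of the first $k$ vertices. Put
\[
E_j=\frac{e_jq^{-j^2/2}}{j!},\quad R_{k,j}=\frac{f_{k,j}q^{-j^2/2}}{j!},\qquad
E(z)=\sum_{j\ge0}E_jz^j,\quad R_k(z)=\sum_{j\ge0}R_{k,j}z^j .
\]
Part (c) of the next lemma is due to Robinson~\cite{Ro}.

\begin{lem}\label{l:gf}
The following hold for formal power series.
\begin{itemize}
\item[(a)] $E(z)=R_k(z)E(q^kz)$.
\item[(b)] Consider tuples $(Q_1,\ldots,Q_r)$ of distinct components of $\cD(n,p)$ such that $|Q_i|=k_i$, there is no path from $Q_i$ to $Q_j$ for $i<j$, and all other components lie in $\cA$. With $N=n-\sum k_i$, the expected number of such tuples is
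\[
n!\,q^{n^2/2}\,[z^N]\,E(z)\prod_{i=1}^rY_{k_i}R_{k_i}(z).
\]
The numbers of arcs in the $Q_i$ may be restricted by restricting the sums $Y_{k_i}$.
\item[(c)] Let $Z(y)=\sum_{G\in\cA}w^{e(G)}y^{|G|}/|G|!$, where $G$ has vertex set $\{1,\ldots,|G|\}$ and $e(G)$ arcs. If $e^{-Z(y)}=\sum h_jy^j$, then $1/E(z)=\sum h_jq^{j^2/2}z^j$.
\end{itemize}
\end{lem}

\begin{pf}
Call a vertex set \emph{closed} if no arc leaves it. Choosing a closed set of $j$ out of $n$ vertices contributes a factor $\binom njq^{j(n-j)}$. If the $j$-th term of each sequence is normalised by $q^{-j^2/2}/j!$, then convolution with this factor becomes multiplication of power series.

For (a), add $k$ roots to $\cD(n,p)$, with random arcs from the roots, and split off the closed set of vertices that they reach. Each remaining vertex receives no arc from a root, which has probability $q^k$.

For (b), let $T$ be the set of vertices outside $Q_1$ that are reachable from $Q_1$. Then $Q_1\cup T$ is closed, and there is no arc from $T$ to $Q_1$. If $|Q_1|=k$ and $|T|=j$, the normalised weight of this closed set is
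\[
\frac{q^{-(k+j)^2/2}}{k!\,j!}\sum_mS(k,m)w^mq^{k^2}\cdot f_{k,j}\,q^{kj}=Y_kR_{k,j}.
\]
Remove $Q_1\cup T$ and use induction on $r$.

For (c), note that in a nonempty admissible digraph the sum of $(-1)^{|F|}$, over all sets $F$ of closed components, is zero. The union of $F$ is closed. When it has $j$ vertices, its total signed normalised weight is $h_jq^{j^2/2}$.
\end{pf}

\section{Asymptotic enumeration of elementary digraphs}\label{s:elem}

In this section $2\le K\le\infty$, and $\cA$ consists of the single vertex and the cycles with fewer than $K$ vertices.

A complex component contains a cycle with an ear. This is a directed path with two further arcs on its vertex set, one entering its first vertex and one leaving its last. So for $jt<1$, the first moment method gives
\begin{equation}\label{e:first}
1-e_j\le\sum_{i\ge1}i^2j^ip^{i+1}+\sum_{i\ge K}\frac{(jp)^i}{i}\le\frac{2t}{(1-jt)^3}+\frac1{K(1-jt)} .
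\end{equation}
The following lemma takes the place of any estimate for $jt\ge1$.

\begin{lem}\label{l:logconcave}
If $K=\infty$, the sequence $(E_j)$ is positive and log-concave.
\end{lem}

\begin{pf}
Here $e^{-Z(y)}=(1-wy)e^{-y}$. Laguerre's theorem (see~\cite{CC}) says that if a real polynomial $\sum h_jy^j$ has only real zeros and $0<q\le1$, then so does $\sum h_jq^{j^2/2}z^j$. Apply this to $(1-wy)(1-y/d)^d$. The resulting polynomial has alternating coefficients and constant term $1$, so it equals $\prod_i(1-z/z_i)$ with all $z_i>0$.

The coefficients of its reciprocal form a convolution of geometric sequences, and so are log-concave. As $d\to\infty$ they converge to the $E_j$, by Lemma~\ref{l:gf}(c). Positivity is clear from the definition.
\end{pf}

For $0<v<1$, put $z_v=ve^{-v}/t$ and $s_v^2=v/((1-v)t)$. When $E(z_v)$ is finite, let $X_v$ be a random variable with $\pr(X_v=j)=E_jz_v^j/E(z_v)$.

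\begin{lem}\label{l:E}
Let $\eta=1-v$, and suppose that $\eta^3/t\to\infty$ and $K\eta\to\infty$. Then
\[
E(z_v)\sim\eta^{-1/2}e^{U(v)/t}.
\]
If $v/t$ is bounded, then $X_v$ is bounded in probability. If $v/t\to\infty$, then
\[
\sup_j\Big|s_v\pr(X_v=j)-\varphi\Big(\frac{j-v/t}{s_v}\Big)\Big|\to0 .
\]
\end{lem}

\begin{pf}
Suppose first that $v/t\to\infty$. Then $v\eta^3/t\to\infty$, and $ts_v=o(\min\{v,\eta\})$. Define
\begin{equation}\label{e:Theta}
\Theta(b)=b^2/2+b-b\log b+b\,\ell(v).
\end{equation}
Then $\Theta(v)=U(v)$, $\Theta'(b)=\ell(v)-\ell(b)$, $\Theta''(v)=-\eta/v$ and $\Theta'''(b)=b^{-2}$.

Let $j=v/t+ys_v$ with $|y|\le\omega$, where $\omega\to\infty$ sufficiently slowly. Then $e_j\to1$ by \eqref{e:first}, and
\[
E_jz_v^j\sim\frac{e^{\Theta(jt)/t}}{\sqrt{2\pi j}}\sim\sqrt{\frac{t}{2\pi v}}\;e^{U(v)/t-y^2/2},
\]
since the cubic term in the exponent is $O(\omega^3\sqrt{t/(v\eta^3)})$. This holds in particular for $K=\infty$. In that case Lemma~\ref{l:logconcave} shows that a term with $|y|>\omega$ is at most $e^{-\omega|y|/3}$ times the central term. Decreasing $K$ only decreases the terms, so the tails are negligible for finite $K$ too. Both assertions for this case follow.

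If $v/t$ is bounded, then $z_v=U(v)/t+o(1)$ and $E_j\to1/j!$ for each fixed $j$. For $K=\infty$ and any fixed $j_0$, log-concavity gives $E_{j+1}/E_j\le(1+o(1))/(j_0+1)$ for all $j\ge j_0$. So the tails are again uniformly small, and $E(z_v)\sim e^{z_v}$.
\end{pf}

\begin{lem}\label{l:coef}
Assume the hypotheses of Lemma~\ref{l:E}, with $v/t\to\infty$. Fix $r$, let $k_1,\ldots,k_r$ be positive integers, and put $u_i=u(k_it,v)$. If $N$ is an integer with $Nt=v+\sum_i(v-u_i)$, then
\[
[z^N]\,E(z)\prod_{i=1}^rR_{k_i}(z)\sim\sqrt{\frac{t}{2\pi V}}\;\frac{E(z_v)^{r+1}}{z_v^N\prod_iE(z_{u_i})},
\qquad V=\frac{(r+1)v}{1-v}-\sum_{i=1}^r\frac{u_i}{1-u_i}.
\]
\end{lem}

\begin{pf}
We have $q^{k_i}z_v=z_{u_i}$. All coefficients in Lemma~\ref{l:gf}(a) are nonnegative, so $R_{k_i}(z_v)=E(z_v)/E(z_{u_i})$. Let $J_i$ take the value $j$ with probability $R_{k_i,j}z_v^j/R_{k_i}(z_v)$, and take all random variables to be independent. The same identity says that $J_i+X_{u_i}$ has the distribution of $X_v$.

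We may assume that $s_{u_i}/s_v\to\rho_i\in[0,1]$. By either case of Lemma~\ref{l:E}, $(X_{u_i}-u_i/t)/s_v$ tends in distribution to $N(0,\rho_i^2)$. Dividing characteristic functions, we find that $(J_i-(v-u_i)/t)/s_v$ tends to $N(0,1-\rho_i^2)$. Let $J$ be the sum of these $r$ normalised variables. The local estimate for $X_v$ now gives
\[
s_v\pr\Big(X_v+\sum_iJ_i=N\Big)=\ex\varphi(J)+o(1)\to\Big(2\pi\Big(1+\sum_i(1-\rho_i^2)\Big)\Big)^{-1/2}.
\]
So the probability is asymptotic to $\sqrt{t/(2\pi V)}$, as required.
\end{pf}

\section{The case of one giant component}\label{s:one}

Here we prove Theorem~\ref{t:formula}. The function $2v-u(a,v)$ increases from $0$ to $2-u_1$, where $u_1=u(a,1)$. Since $a=u_1-1-\log u_1$, the condition $c-a<2-u_1$ is equivalent to $u_1<e^{1-c}$. This holds exactly when $c\le1$ or $a>c-2+e^{1-c}$, which proves the assertion about the root.

Now assume all the hypotheses of the theorem, and put $N=n-k$ and $\eta=1-v$. Then $v/t\ge N/2\to\infty$ and $(k\eta)^3=(k^3t)(\eta^3/t)\to\infty$. Let $E$ and $R_k$ be as in Section~\ref{s:elem} with $K=k$. Let $E^*$ and $R_k^*$ be the corresponding series when all components are allowed, and set
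\[
\Gamma=[z^N]\,E(z)R_k(z),\qquad\Gamma^*=[z^N]\,E^*(z)R_k^*(z).
\]
Lemma~\ref{l:gf}(b) gives
\begin{equation}\label{e:sandwich}
n!\,q^{n^2/2}Y_k\,\Gamma\le\pr(L=k)\le n!\,q^{n^2/2}Y_k\,\Gamma^*,
\end{equation}
where the upper bound is the expected number of components of size $k$. By Lemmas~\ref{l:E} and~\ref{l:coef},
\begin{equation}\label{e:Gamma}
\Gamma z_v^N\sim\sqrt{\frac{t(1-u)}{2\pi V\eta^2}}\;e^{(2U(v)-U(u))/t},\qquad
V=\frac{2v-u-uv}{(1-u)\eta}\le\frac2\eta .
\end{equation}

\begin{prop}\label{p:unique}
We have $\Gamma^*\sim\Gamma$.
\end{prop}

\begin{pf}
Condition on a given $k$-set $Q$ being a component. Call another component \emph{bad} if it is complex or has at least $k$ vertices. Then $\Gamma/\Gamma^*$ is the conditional probability that there is no bad component.

Let $T$ be the set of vertices outside $Q$ that are reachable from $Q$. It has size $j$ with conditional probability $R_{k,j}^*E_{N-j}^*/\Gamma^*$. Given $T$, the vertices outside $Q\cup T$ induce a copy of $\cD(N-|T|,p)$.

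A bad component cannot both reach $Q$ and be reached from it, and the conditional law is invariant under reversing all arcs. So $1-\Gamma/\Gamma^*$ is at most twice the probability of a bad component outside $T$. By \eqref{e:first}, this probability is $o(1)$ given any $T$ with $(N-|T|)t\le1-\eta/2$. Put $y_0=v-u$, so that $Nt=v+y_0$. Since $\Gamma\le\Gamma^*$, it suffices to prove that
\begin{equation}\label{e:tail}
\sum_{j:\ jt<y_0-\eta/2}R_{k,j}^*E_{N-j}^*=o(\Gamma).
\end{equation}
We may assume that $y_0>\eta/2$, and hence $1-u=\eta+y_0\le3y_0$.

Write $y=jt$, and define
\[
\hat u=\frac{y}{e^{a+y}-1},\qquad\hat v=\hat u+y=\frac{y}{1-e^{-a-y}},\qquad b=c-a-y .
\]
At $y=y_0$ these equal $u$, $v$ and $v$ respectively, by \eqref{e:defs}. We first claim that
\begin{equation}\label{e:ballot}
f_{k,j}^*\le(1-e^{-a-y})^j(1-\hat u).
\end{equation}
To see this, explore from the $k$ roots, exposing the out-arcs of one reached vertex at each step. The steps at which the $j$ other vertices would first be hit can be generated in advance, as independent geometric variables $\tau_1,\ldots,\tau_j$. Put $\tau_h'=k+j+1-\tau_h$. For all $j$ vertices to be reached, every $\tau_h'$ must be positive, and for each $i\ge1$ fewer than $i$ of them can be at most $i$.

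The first condition has probability $(1-e^{-a-y})^j$. Given this, each $\tau_h'$ takes each value in $\{1,\ldots,k+j\}$ with probability at least $\delta=t/(e^{a+y}-1)$. So the second condition is at most as likely as the event that $j$ independent uniform variables on $[0,1]$ have $i$-th order statistic greater than $i\delta$ for all $i$. By Daniels' theorem~\cite{Da}, that event has probability $1-j\delta=1-\hat u$. This proves \eqref{e:ballot}.

With $\Theta$ as in \eqref{e:Theta}, let
\[
\Psi(y)=\Theta(y)+y\log(1-e^{-a-y})+\Theta(b).
\]
Direct calculation gives $\Psi(y_0)=2U(v)-U(u)$ and
\[
\Psi'=\ell(b)-\ell(\hat v),\qquad\hat v'=\frac{\hat v(1-\hat u)}{y},\qquad\hat u'=\frac{\hat u(1-\hat v)}{y}.
\]
In particular $\Psi'(y_0)=0$. Since $\hat u<1$, the function $\hat v$ is increasing. So on $(0,y_0]$ we have $\hat v\le v<1$, and $\hat u$ is increasing too. On this interval, $b+\hat v=c-a+\hat u\le2v$, and therefore
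\begin{equation}\label{e:Psi2}
-\Psi''=\frac{1-b}{b}+(1-\hat v)+\frac{(1-\hat v)^2}{y}\ge2\eta+\frac{(1-\hat v)^2}{y}.
\end{equation}
The derivative of $-\log(1-\hat u)$ is at most $1/y$, and that of $\log(\hat v/(1-\hat v))$ is at least $1/y$. Integrating from $y$ to $y_0$ gives
\begin{equation}\label{e:uv}
1-\hat u\le(1-u)\frac{y_0}{y},\qquad1-\hat v\ge\frac{\eta y_0}{\eta y_0+y}.
\end{equation}

Put $\rho=y_0/\max\{y,t\}$ and $G=(\Psi(y_0)-\Psi(y))/t$. Then $1-\hat u\le(1-u)\rho$, which also holds for $j=0$ because $(1-u)y_0\ge\eta^2/2\ge t$. In \eqref{e:tail} we have $N-j\ge1/(2t)$. Stirling's formula, \eqref{e:ballot} and \eqref{e:Gamma} now yield
\begin{equation}\label{e:ratio}
R_{k,j}^*E_{N-j}^*/\Gamma\le C\sqrt{t\eta}\;\rho^{3/2}e^{-G}.
\end{equation}

We next show that $\rho^{3/2}\le Ce^{G/2}$. This is clear if $y\ge y_0/4$. Otherwise, let $y_1=\max\{y,\eta y_0/4\}$. By \eqref{e:Psi2} and \eqref{e:uv}, we have $-\Psi''\ge\eta^2y_0^2/(256y_1^3)$ on $[2y_1,4y_1]$. Hence
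\[
G=\frac1t\int_y^{y_0}(x-y)(-\Psi''(x))\,dx\ge\frac{\Lambda}{128},\qquad\text{where }\Lambda=\frac{\eta^2y_0^2}{ty_1}.
\]
Since $\eta^2y_0/t\to\infty$, either value of $y_1$ gives $\rho\le\Lambda^2$. So $\rho^{3/2}\le\Lambda^3\le Ce^{G/2}$.

Finally, \eqref{e:Psi2} gives $G\ge\eta(y_0-y)^2/t$. The sum of \eqref{e:ratio} over the range in \eqref{e:tail} is therefore at most
\[
C\sqrt{t\eta}\sum_{j:\ y_0-jt>\eta/2}e^{-\eta(y_0-jt)^2/(2t)}=O\big(e^{-\eta^3/(8t)}\big)=o(1).\qedhere
\]
\end{pf}

\begin{proof}[\bf Proof of Theorem~\ref{t:formula}]
By Proposition~\ref{p:unique}, the two bounds in \eqref{e:sandwich} are asymptotically equal. We obtain \eqref{e:formula} by multiplying the estimates in Lemma~\ref{l:Y} and \eqref{e:Gamma} with
\[
n!\,q^{n^2/2}\sim t^{-n}\sqrt{2\pi c/t}\;e^{(c\log c-c-c^2/2)/t}.
\]
The lower bound in \eqref{e:sandwich} counts only digraphs whose other components are vertices and cycles, which gives the last assertion.
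\end{proof}

For later use, let $h(a)=H(a;v)$, where $v=v(a)$ is the root in Theorem~\ref{t:formula}. By \eqref{e:gder}, $H$ is stationary in $v$ at this root. Differentiating, and using \eqref{e:defs} and $2v-u=c-a$, we obtain
\begin{equation}\label{e:h}
h'(a)=\log\frac{u}{\nu e^{-\la}},\qquad
-h''(a)=\frac{1+v}{2v-u-uv}-\frac{2\la+\nu-1}{a(1+\nu)} .
\end{equation}
If $c=1$ and $a\to0$, then up to errors $O(a)$ we have $\la=\sqrt a$, $1-\nu=\la/2$, $1-v=\sqrt{2a/3}$ and $1-u=2(1-v)$. Integrating $h'$ from $h(0)=0$ then gives \eqref{e:crittail}.

\section{Supercritical case: local limit theorems}\label{s:llt}

\begin{proof}[\bf Proof of Theorem~\ref{t:llt}]
Let $a_0=c\theta^2$. At $a=a_0$, the defining equations are solved by
\[
\la=c\theta,\qquad v=\nu=\mu,\qquad u=\nu e^{-\la}=\mu(1-\theta).
\]
Thus $h'(a_0)=0$. In $h(a_0)$ the logarithms cancel, because $\ell(\mu)=\ell(c)$ and $e^\la-1=\theta e^{c\theta}$. This leaves
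\[
h(a_0)=c^2\Big(\tfrac12-2\theta^2+2\theta^3-\tfrac12\theta^4-(1-\theta)^2+\tfrac12(1-\theta)^4\Big)=0 .
\]
Also $2v-u-uv=\mu(2-\chi)$ at $a_0$, so \eqref{e:h} gives
\[
-h''(a_0)=\frac{(1+\mu-\chi)^2-(2\mu-\chi)(2-\chi)}{c\theta^2\chi(2-\chi)}=\frac1{c\sigma_1^2}.
\]
At the same point, the factor preceding the exponential in \eqref{e:formula} equals $1/(\sigma_1\sqrt{2\pi n})$.

We have $a-a_0=x\sigma_1\sqrt{ct}$. The formula for $\pr(L=k)$ will follow from Taylor's theorem once we check that, for bounded $x$, Theorem~\ref{t:formula} applies and both $h''$ and the prefactor are asymptotic to their values at $a_0$. If $c$ tends to a limit in $(1,\infty)$, this holds by continuity. Two cases remain.

\smallskip\noindent{\em Case 1: $c=1+\eps$ with $\eps\to0$.}
Here $\sigma_1^2\sim40\eps$, so $a\sim4\eps^2$, $\la\sim2\eps$ and $1-\nu\sim\eps$. The root $v$ exists since $c-2+e^{1-c}\sim\eps^2/2$. The equations
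\[
(1-u)-2(1-v)=\eps-a,\qquad a=\int_u^v\frac{1-s}{s}\,ds
\]
give $1-v\sim\eps$ and $1-u\sim3\eps$. Hence $2v-u-uv\sim5\eps$, and $-h''\sim2/(5\eps)-3/(8\eps)=1/(40\eps)$. Each factor in the prefactor is also asymptotically independent of $x$. The remaining hypotheses of Theorem~\ref{t:formula} follow from $\eps^3n\to\infty$.

\smallskip\noindent{\em Case 2: $c\to\infty$.}
Here $\sigma_1^2\sim2e^{-c}$, so $n-k\sim2ne^{-c}\to\infty$. Since $u\le ve^{-a}$, we have $v\sim ce^{-c}$ and $u=o(v)$, while $\nu\to0$. Thus $-h''\sim1/(2v)$, and the prefactor is asymptotic to $\sqrt{c/(4\pi nv)}$. Again both are asymptotically independent of $x$.

\smallskip
For the joint law we use \eqref{e:cond} and Lemma~\ref{l:Y}. In each case $s\sim\sigma_2\sqrt n\to\infty$. As a function of $a$, the quantity $\la^2$ has derivative $2\la^2/(a(1+\nu))$, which equals $\kappa$ at $a_0$. Its second derivative is $O(1+1/\la)$. Since $(1+1/\la)c\sigma_1^2$ is bounded,
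\[
\la^2/t=c\theta^2n+\kappa(k-\theta^2n)+O(1).
\]
So $\pr(A=m\mid L=k)\sim\varphi(y)/(\sigma_2\sqrt n)$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:nM}]
A calculation gives
\[
\Delta=(1-\theta)\big((1+\theta)^2-\mu(1+\theta^2)\big)/(2-\chi)>0,
\]
and $\Delta\to1$ as $c\to1$. So $\Delta$ is bounded away from $0$. We may assume that $c$, $x$ and $y$ converge.

Take $\cD(n,p)$ with $nt=c$, and let $B$ be its number of arcs. Then $\ex B=M+O(1)$ and $\pr(B=M)\sim(2\pi M)^{-1/2}$. Fix a $k$-set $Q$, and let $\pr'$ and $\ex'$ refer to conditioning on $Q$ being a component with $m$ arcs. By \eqref{e:cond}, \eqref{e:sandwich} and Proposition~\ref{p:unique}, this event has probability asymptotic to $\pr(L=k,A=m)/\binom nk$.

Fix a real $s$, and replace $w$ by $we^{s/\sqrt M}$. This multiplies the probability of each digraph by $e^{sB/\sqrt M}/\ex e^{sB/\sqrt M}$, and it increases $c$ by $s\sqrt{c/n}+O(1/n)$. The functions $\theta$ and $\kappa$ are smooth for $c\ge1$, with $\theta'=\theta(1-\theta)/(1-\mu)$. It follows that $(x,y)$ changes to $(x-s\alpha_1,\,y-s\alpha_2)+o(1)$, because
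\[
\alpha_1=\sqrt c\,(\theta^2)'/\sigma_1,\qquad\alpha_2=\sqrt c\,\big((c\theta^2)'-\kappa(\theta^2)'\big)/\sigma_2 .
\]
Applying Theorem~\ref{t:llt} for both values of $w$, we get
\[
\ex'e^{s(B-M)/\sqrt M}\sim\exp\big(s(\alpha_1x+\alpha_2y)+\Delta s^2/2\big).
\]
So under $\pr'$, the variable $(B-M)/\sqrt M$ is asymptotically normal with mean $\alpha_1x+\alpha_2y$ and variance $\Delta$.

To make this local, define $T$ as in Proposition~\ref{p:unique}, and expose $T$ and all arcs with tails in $Q\cup T$. The remaining $(N-|T|)n$ possible arcs are unconditioned. Let $B_0$ be the number of them that are present.

Vertices of indegree $0$ lie outside $T$. On the arcs not inside $Q$, we are conditioning on a decreasing event. So Harris' inequality and Chernoff's bound show that, for some constant $\delta>0$, we have $N-|T|\ge\delta n$ with $\pr'$-probability $1-e^{-\Omega(n)}$. On this event, the point probabilities of the binomial variable $B_0$ are $O(n^{-1/2})$, and consecutive ones differ by $O(1/n)$. Hence $\pr'(B=i+1)-\pr'(B=i)=O(1/n)$ uniformly in $i$. Together with asymptotic normality, this gives
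\begin{equation}\label{e:BM}
\pr'(B=M)\sim(2\pi M\Delta)^{-1/2}\exp\big(-(\alpha_1x+\alpha_2y)^2/(2\Delta)\big).
\end{equation}

We claim that digraphs with a bad component contribute $o(n^{-1/2})$ to \eqref{e:BM}. By reversal, it is enough to consider the event $F$ that there is a bad component outside $T$. The case $N-|T|<\delta n$ is negligible, and the case $(N-|T|)t>1-\eta/2$ contributes $o(1)\cdot O(n^{-1/2})$ by \eqref{e:tail}. In the remaining case, $F$ is an increasing event in the unexposed arcs, of probability at most some $\zeta=o(1)$. Given the exposed information, we therefore have
\[
\pr(F,\,B_0=i)\le\pr(B_0=i)\min\{1,\,\zeta/\pr(B_0\ge i)\}=o(n^{-1/2})
\]
uniformly in $i$. This proves the claim.

If there is no bad component, then $Q$ is the unique largest component. Summing over $Q$, we conclude that
\[
\pr(L=k,\,A=m,\,B=M)\sim\pr(L=k,\,A=m)\,\pr'(B=M).
\]
Dividing by $\pr(B=M)$ completes the proof.
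\end{proof}

\section{Large deviations: $c$ fixed}\label{s:ldp}

Here we prove Theorem~\ref{t:ldp}. Write $G(\ba)=\inf_{0<v\le1}H(\ba;v)$. We will use the rearrangement
\begin{equation}\label{e:Hre}
\begin{split}
H(\ba;v)={}&c\log c-c-c^2/2+U(v)-\Big(c-\sum_ia_i\Big)\ell(v)\\
&+\sum_i\big(\psi(a_i)+U(v)-U(u(a_i,v))\big).
\end{split}
\end{equation}
Each term of the last sum vanishes at $a_i=0$ and is Lipschitz on $[0,c]$, uniformly in $v$. In particular, $H$ is continuous in $v\in(0,1]$.

Let $P_n(\bx,\zeta)$ be the probability that $(L_i/n)$ is within distance $\zeta$ of $\bx$. Since $\cX$ is compact, the large deviation principle follows from the next proposition, by~\cite[Theorem~4.1.11]{DZ}. That theorem also shows that $I$ is lower semicontinuous.

\begin{prop}\label{p:local}
For $\bx\in\cX$ and $\ba=c\bx$,
\[
\lim_{\zeta\to0}\limsup_{n\to\infty}t\log P_n(\bx,\zeta)
=\lim_{\zeta\to0}\liminf_{n\to\infty}t\log P_n(\bx,\zeta)=G(\ba).
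\]
\end{prop}

\begin{pf}
{\em Upper bound.} Fix $v<1$, a small $\eps>0$ and a large $D$. Consider the event that there is a forest of out-trees, each with at most $\delta n$ vertices, and $\lceil\eps n\rceil$ further arcs each having both ends in one tree. A forest is specified by choosing at most one parent for each vertex. So this event has probability at most
\[
(1+c)^n(e\delta c/\eps)^{\lceil\eps n\rceil}\le e^{-Dn}
\]
if $\delta$ is small enough.

Let $r$ be the number of positive entries of $\bx$ if this is finite, and otherwise any integer with $x_{r+1}<\delta/2$. Take $\zeta<\delta/2$, and also $\zeta<x_r/2$ if $r\ge1$. On the event defining $P_n(\bx,\zeta)$, all components except the largest $r$ have fewer than $\delta n$ vertices. Unless the exceptional event above occurs, they can be reduced to spanning out-trees by deleting at most $\eps n$ arcs. The largest $r$ components are unaffected, and all other components become single vertices. Reversing this operation multiplies probabilities by at most
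\[
\sum_{i\le\eps n}\binom{n^2}{i}w^i\le e^{O(\eps\log(1/\eps))n}.
\]

The $r$ large components can be ordered as in Lemma~\ref{l:gf}(b). We apply that lemma with the family of Section~\ref{s:elem} and $K=\infty$, and bound the coefficient of $z^N$ by $z_v^{-N}$ times the value of the series at $z_v$. By Lemmas~\ref{l:Y}, \ref{l:gf}(a) and~\ref{l:E}, the reduced digraphs with given sizes $k_1,\ldots,k_r$ have total probability at most
\[
\exp\big((H(k_1t,\ldots,k_rt;v)+o(1))/t\big).
\]
There are at most $n^r$ choices of sizes. Let $n\to\infty$ and $\zeta\to0$, and then $r\to\infty$ if $\bx$ has infinite support. Finally let $\eps\to0$ and $D\to\infty$, and take the infimum over $v$.

\smallskip\noindent
{\em Lower bound.} Since $\ell(v)<0$, equation \eqref{e:Hre} shows that decreasing the entries of $\ba$ by a total of $\delta$ decreases $G(\ba)$ by at most $C\delta$. We may therefore assume that $\ba$ has finite support and $\sum a_i<c$.

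For small $\alpha>0$, form $\ba'$ by adding $\lceil c/\sqrt\alpha\,\rceil$ entries equal to $\alpha$. Their total is $O(\sqrt\alpha)$, and $\ba'/c\to\bx$ in $\cX$ as $\alpha\to0$. Since $1-u(\alpha,1)\sim\sqrt{2\alpha}$, the equation
\[
v+\sum_i\big(v-u(a_i',v)\big)=c-\sum_ia_i'
\]
has a root $v'<1$. Its left side is $O(v/\sqrt\alpha)$, so $v'=\Omega(\sqrt\alpha)$.

Apply Lemmas~\ref{l:gf}(b) and~\ref{l:coef} with $k_i=\lfloor a_i'/t\rfloor$ and $K=\lceil\sqrt n\,\rceil$. The value of $v$ required in Lemma~\ref{l:coef} tends to $v'$, and each digraph is counted a bounded number of times. So for fixed $\zeta$ and small $\alpha$,
\[
\liminf_{n\to\infty}t\log P_n(\bx,\zeta)\ge H(\ba';v')\ge G(\ba)+\lceil c/\sqrt\alpha\,\rceil\,g(\alpha,v').
\]
Here $g(\alpha,v')\ge\psi(\alpha)+\alpha\ell(v')\ge-C\alpha\log(1/\alpha)$. Letting $\alpha\to0$ completes the proof.
\end{pf}

\begin{proof}[\bf Proof of Theorem~\ref{t:ldp}]
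It remains to describe the minimisers, which exist by compactness. Let $\ba$ maximise $G$ subject to $a_1=cx$. Since $H$ is symmetric, we may perturb the entries other than $a_1$ within $[0,cx]$ without regard to their order.

First, $\sum a_i<c$. Otherwise $a_2>0$, and \eqref{e:Hre} gives $H(\ba;v)\ge G(\ba)+v/2$, the infimum being approached as $v\to0$. After decreasing $a_2$ by $\delta$, the value of $H$ is at least $G(\ba)-C\delta+v/2-\delta\log v$. For small $\delta$, the infimum of this over $v$ exceeds $G(\ba)$, a contradiction.

By \eqref{e:gder}, the derivative of $H$ with respect to $\ell(v)$ is
\[
\Xi(v)=v-c+\sum_i\big(a_i+v-u(a_i,v)\big).
\]
This is strictly increasing, and negative near $0$. So $H(\ba;\cdot)$ has a unique minimiser $v_*\in(0,1]$. By convexity in $\ell(v)$, the minimiser moves continuously when finitely many entries are perturbed.

Suppose that $0<a_i<cx$. Then $\partial g/\partial a$ vanishes at $(a_i,v_*)$. Otherwise a small change in $a_i$ would increase $H$ for all $v$ near $v_*$, and so would increase $G$. By \eqref{e:gder}, this means that $v_*=\nu(a_i)<1$. Since $\nu$ is strictly decreasing, all such entries have a common value $a'$. Writing $\partial g/\partial a=\log u(a,v)-\log u(a,\nu(a))$, we see that at $(a',v_*)$
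\[
\frac{\partial^2g}{\partial a^2}=-\nu'(a')\,\frac{\partial\log u}{\partial v}>0 .
\]
If there were two such entries, replacing them by $a'\pm\delta$ would increase $G$. So there is at most one, and $\ba$ has the stated form.

Finally, we show that $\Xi(1)\ge0$. If not, then $v_*=1$ and $H(\ba;v)\ge G(\ba)+|\Xi(1)|(\ell(1)-\ell(v))$. For $\alpha>0$, equation \eqref{e:gder} gives $g(\alpha,1)>0$ and
\[
g(\alpha,v)\ge g(\alpha,1)-\big(\alpha+1-u(\alpha,1)\big)(\ell(1)-\ell(v)).
\]
So adding a small entry $\alpha$ would increase $G$, a contradiction.

The quantity $a+1-u(a,1)=-\log u(a,1)$ increases with $a$, and equals $\rho$ at $a=cx$. Thus $\Xi(1)\ge0$ implies that $\ba$ has at least $(c-1)/\rho$ positive entries.
\end{proof}

\section{Critical case: $np=1+\beta n^{-1/3}$}\label{s:window}

Here we prove Theorem~\ref{t:window}. Put $\tau=t^{1/3}$ and $k_0=\lfloor xn^{1/3}\rfloor$, so that $k_0\tau\to x$. Let $\widehat E$ and $Z$ be the series of Lemma~\ref{l:gf} for the family of all strongly connected digraphs with at most $k_0$ vertices. We keep $E$ and $R_k$ for elementary digraphs, with $K=\infty$. Define
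\[
z(s)=e^{-1-s\tau^2}/t,\qquad\Omega_k=\sum_{r\ge0}\frac{S(k,k+r)\,w^{k+r}}{t^k(k-1)!}.
\]
For $k\le k_0$, Lemma~\ref{l:upper} shows that the terms with $r\ge1$ have sum $O(k^3t)$. Hence $\Omega_k=1+O(k\tau)$. By dominated convergence, $\Omega_k\to W(y)$ when $k\tau\to y>0$.

\begin{lem}\label{l:conv}
There is a constant $s_0$ such that $\widehat E(z(s_0))<\infty$ for all large $n$.
\end{lem}

\begin{pf}
Otherwise $\widehat E(z(s))$ diverges along a subsequence on which $s\to\infty$, and we may take $s$ to grow slowly. Then $z(s)=z_v$ with $\eta=1-v\sim\tau\sqrt{2s}$, so Lemma~\ref{l:E} applies. In particular $X_v\le(v+\eta/2)/t$ with probability at least $1/2$. By Lemma~\ref{l:gf}(a),
\[
z_v^kR_k(z_v)=z_v^k/\ex q^{kX_v}\le2z_v^ke^{k(v+\eta/2)}\le2t^{-k}e^{-k\eta/2}.
\]
Consequently
\[
\Sigma:=\sum_{k\le k_0}\sum_{m>k}Y_{k,m}z_v^kR_k(z_v)\le C\sum_kk^2t\,e^{-k\eta/2}=O(t/\eta^3)=o(1).
\]
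The complex components of any digraph can be listed as in Lemma~\ref{l:gf}(b). So $\widehat E(z_v)\le E(z_v)\sum_{r\ge0}\Sigma^r<\infty$, a contradiction.
\end{pf}

\begin{lem}\label{l:integral}
Let $\Lambda(s)=\tau^2\sqrt{2\pi/t}\;e^{-1/(2t)+s/\tau}\,\widehat E(z(s))$. For fixed $s\ge s_0$, we have $1/\Lambda(s)\to\Phi_x(s)/(xe^\gamma)$.
\end{lem}

\begin{pf}
Along any vertical line, $q^{j^2/2}=(i\sqrt{2\pi t})^{-1}\int e^{\zeta^2/(2t)+j\zeta}\,d\zeta$. We insert this in Lemma~\ref{l:gf}(c). Since $e^{-Z}$ is entire, the sum and the integral may be interchanged. Substituting $\zeta=1+s\tau^2-\xi\tau$ gives
\[
\frac1{\widehat E(z(s))}=\frac{\tau}{i\sqrt{2\pi t}}\int_{1-i\infty}^{1+i\infty}
\exp\Big(\frac{\zeta^2}{2t}-\frac{e^{-\xi\tau}}{t}-\sum_{k\le k_0}\frac{\Omega_ke^{-\xi\tau k}}{k}\Big)\,d\xi .
\]
For fixed $\xi$, the first two terms of the exponent add up to
\[
-\frac1{2t}+\frac s\tau+\frac{\xi^3}6-s\xi+o(1).
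\]
Their real part at $\xi=1+iy$, minus their value at $\xi=1$, is
\[
\frac{-\tau^2y^2/2+e^{-\tau}(1-\cos\tau y)}{t}\le-\frac{1-e^{-\tau}}{2\tau}\,y^2\le-\frac{y^2}3
\]
for all real $y$.

Next, $\sum_{k\le k_0}1/k=\log(x/\tau)+\gamma+o(1)$. The sum $\sum_{k\le k_0}(1-\Omega_ke^{-\xi\tau k})/k$ is $O(|\xi|)$ uniformly, and converges to the inner integral in the definition of $\Phi_x$. The lemma follows by dominated convergence.
\end{pf}

\begin{proof}[\bf Proof of Theorem~\ref{t:window}]
For real $b$, let $F^{(n)}(b)$ be the probability that $\cD(j,p)$ has no component with more than $k_0$ vertices, where $j=\lfloor(1+b\tau)/t\rfloor$. This is a decreasing function of $b$.

For bounded $b$, the largest component of $\cD(j,p)$ has size $O(1/\tau)$ in probability~\cite{Co,GS}. If we delete $\delta/\tau^2$ random vertices, the probability of hitting that component is therefore small for small $\delta$, uniformly in large $n$. So every subsequence of $(F^{(n)})$ has a further subsequence converging locally uniformly to a continuous function $F$. We work along such a subsequence.

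If $jt=1+b\tau$ with $b$ bounded, Stirling's formula gives
\[
\frac{q^{-j^2/2}z(s)^j}{j!}\sim\sqrt{\frac t{2\pi}}\;e^{1/(2t)-s/\tau}\,e^{b^3/6-sb}.
\]
Consecutive values of $b$ differ by $\tau^2$. So the terms of $\Lambda(s)$ with $b$ in a bounded interval form a Riemann sum for $\int F(b)e^{b^3/6-sb}\,db$.

Every term of $\Lambda(s)$ depends on $s$ only through the factor $e^{-sb}$. The function $\Phi_x$ is entire, and is not identically zero by the uniqueness of Fourier transforms. Any $s>s_0$ thus lies strictly between two numbers, both at least $s_0$, at which $\Phi_x\ne0$. By Lemma~\ref{l:integral}, $\Lambda$ is bounded at these two numbers, so the terms of $\Lambda(s)$ with $|b|$ large have uniformly small sum. Hence
\[
\int_{-\infty}^\infty F(b)\,e^{b^3/6-sb}\,db=\lim\Lambda(s)=\frac{xe^\gamma}{\Phi_x(s)}\qquad(s>s_0).
\]
By the uniqueness of Laplace transforms, $F$ does not depend on the subsequence. Since $j=n$ corresponds to $b=\beta+o(1)$, the theorem follows.
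\end{proof}

\section{Loop-free case}\label{s:loopfree}

All five theorems remain true if loops are forbidden. Deleting the loops of $\cD(n,p)$ does not change the vertex sets of its components. So Theorems~\ref{t:formula}, \ref{t:ldp} and~\ref{t:window}, and the first formula of Theorem~\ref{t:llt}, carry over at once.

Let $S_0(k,m)$ be the number of loop-free strongly connected digraphs with $k$ vertices and $m$ arcs. The probability that $\cD(k,p)$ is strongly connected is the same in both models. So forbidding loops multiplies the right side of \eqref{e:cond} by exactly $q^{-k}S_0(k,m)/S(k,m)$.

In the range of Theorem~\ref{t:PGW}, Theorem~1.4 of~\cite{PGW} gives $S_0(k,m)/S(k,m)\sim\exp(-(m/k)(1-e^{-\tl})^2)$. The extra factor is therefore asymptotic to
\[
\exp\big(a-\tl(1-e^{-\tl})\big).
\]
This tends to $1$ for bounded $y$, since then $\tl=\la+o(1)$. Thus the second formula of Theorem~\ref{t:llt} is unchanged. The proof of Theorem~\ref{t:nM} now applies as written, except that the number of unexposed possible arcs is $(N-|T|)(n-1)$.

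\begin{thebibliography}{99}

\bibitem{AKP} L.~Andreis, W.~K\"onig and R.~I.~A.~Patterson, A large-deviations principle for all the cluster sizes of a sparse Erd\H{o}s--R\'enyi graph, {\em Random Structures Algorithms} {\bf 59} (2021).

\bibitem{BMM} S.~G.~Bobkov, A.~Marsiglietti and J.~Melbourne, Concentration functions and entropy bounds for discrete log-concave distributions, {\em Combin. Probab. Comput.} {\bf 31} (2022).

\bibitem{Co} M.~Coulson, The critical window in random digraphs, {\em Combin. Probab. Comput.} {\bf 31} (2022).

\bibitem{CC} T.~Craven and G.~Csordas, Composition theorems, multiplier sequences and complex zero decreasing sequences, in {\em Value Distribution Theory and Related Topics}, Kluwer, 2004.

\bibitem{Da} H.~E.~Daniels, The statistical theory of the strength of bundles of threads I, {\em Proc. Roy. Soc. London Ser. A} {\bf 183} (1945), 405--435.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, {\em Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

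\bibitem{DPRRW} S.~Dovgal, \'E.~de Panafieu, D.~Ralaivaosaona, V.~Rasendrahasina and S.~Wagner, The birth of the strong components, arXiv:2009.12127.

\bibitem{GS} C.~Goldschmidt and R.~Stephenson, The scaling limit of a critical random directed graph, arXiv:1905.05397.

\bibitem{Karp} R.~M.~Karp, The transitive closure of a random digraph, {\em Random Structures Algorithms} {\bf 1} (1990), 73--93.

\bibitem{Lu} T.~{\L}uczak, The phase transition in the evolution of random digraphs, {\em J. Graph Theory} {\bf 14} (1990), 217--223.

\bibitem{LS} T.~{\L}uczak and T.~G.~Seierstad, The critical behavior of random digraphs, {\em Random Structures Algorithms} {\bf 35} (2009), 271--293.

\bibitem{OC} N.~O'Connell, Some large deviation results for sparse random graphs, {\em Probab. Theory Related Fields} {\bf 110} (1998), 277--285.

\bibitem{Pal} I.~Pal\'asti, On the strong connectedness of directed random graphs, {\em Studia Sci. Math. Hungar.} {\bf 1} (1966), 205--214.

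\bibitem{PGW} X.~P\'erez-Gim\'enez and N.~Wormald, Asymptotic enumeration of strongly connected digraphs by vertices and edges, {\em Random Structures Algorithms} {\bf 43} (2013), 80--114. Numbered references are to arXiv:1005.1285.

\bibitem{Pi} B.~Pittel, Counting strongly-connected, moderately sparse directed graphs, {\em Random Structures Algorithms} {\bf 43} (2013), 49--79.

\bibitem{PP} B.~Pittel and D.~Poole, Asymptotic distribution of the numbers of vertices and arcs of the giant strong component in sparse random digraphs, {\em Random Structures Algorithms} {\bf 49} (2016), 3--64.

\bibitem{PW} B.~Pittel and N.~C.~Wormald, Counting connected graphs inside-out, {\em J. Combin. Theory Ser. B} {\bf 93} (2005), 127--172.

\bibitem{Ro} R.~W.~Robinson, Counting labeled acyclic digraphs, in {\em New Directions in the Theory of Graphs}, Academic Press, 1973, 239--273.

\bibitem{St} V.~E.~Stepanov, Phase transitions in random graphs, {\em Theory Probab. Appl.} {\bf 15} (1970), 187--203.

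\bibitem{Wr} E.~M.~Wright, Formulae for the number of sparsely-edged strong labelled digraphs, {\em Quart. J. Math. Oxford} {\bf 28} (1977).

\end{thebibliography}
\end{document}
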